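\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\id}{id}

\title[A blown-up Enriques surface]{An elementary construction of a blown-up
Enriques surface with non-finitely generated automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Keum and Oguiso that some smooth
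projective surface birational to an Enriques surface has a discrete
automorphism group which is not finitely generated. It rests on one explicit
equation and two $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex and projective. By a K3 surface we mean
a simply connected smooth surface with trivial canonical bundle, and by an
Enriques surface the quotient of a K3 surface by an involution without fixed
points.

Our aim is an elementary proof of the following result of Keum and Oguiso
\cite[Theorem 1.1]{KO19}. Its last sentence is a later refinement, due to Dinh,
Gachet, Lin, Oguiso, Wang and Yu \cite[Theorem 1.8 (2)]{DGLOWY}.

\begin{theorem}\label{thm1}
Some Enriques surface $S$ has a smooth projective birational model $Y$ for
which $\Aut(Y)$ is discrete and not finitely generated. One can take for $Y$
the blow-up of $S$ at a single point.
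\end{theorem}

\begin{remark}\label{rem1}
The present proof compares with the earlier ones as follows.
\begin{enumerate}
\item The constructions in \cite{KO19}, \cite{DGLOWY} and, in odd
characteristic, \cite{Wa21} all start from a Kummer surface and Mukai's
Enriques involution on it \cite{Mu10}. The proof in \cite{KO19} controls
arbitrary automorphisms by means of a central involution. It produces special
ones from the classification of the elliptic fibrations on the Kummer surface,
together with Jacobian fibrations and Mordell--Weil lattices. It also uses the
finiteness of the bicanonical representation.
\item None of these is needed here, and neither is a Picard number or a Torelli
theorem. Besides the theorems of Bertini and Lefschetz, we use two textbook
facts on a K3 surface $X$. First, every birational self-map of $X$ is
biregular, since $X$ is minimal of Kodaira dimension $0$. Second, $\Aut(X)$ is
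countable, since $H^0(X,T_X)=0$ and the automorphism scheme of a projective
variety has countably many components.
\end{enumerate}
\end{remark}

Several of the ideas we use come from earlier work. Lesieutre \cite{Le18}
introduced the method of contradicting finite generation by conjugating one
automorphism by the powers of another, so that unbounded denominators appear.
Dinh and Oguiso \cite{DO19} adapted it to surfaces. Blowing up a very general
point of a curve was suggested in \cite[Remark 3]{Le18} and carried out for a
K3 surface by Dinh, Oguiso and Yu \cite{DOY23}. The argument closest to ours is
that of Dinh, Oguiso, Yu and Zhou \cite[Section 3]{DOYZ26}, who study the
symplectic automorphisms fixing a curve on a Kummer surface pointwise through
their leading jets along the curve. Those jets have order at least two.
Surfaces of degree $(2,2,2)$ in $(\P^1)^3$ and their three involutions are
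classical (see \cite[Section 3.4]{CO15}), and Mukai and Ohashi \cite{MO15}
obtained automorphisms of Enriques surfaces from covering involutions in a
similar way. What we add is the surface \eqref{eqF}. On it, the automorphisms
we need are found by exchanging roots of quadratic equations, and their first
derivatives at one point already rule out finite generation.

If $W$ is a closed subset of a variety $V$, we write
$$\Ine(V,W):=\{g\in\Aut(V)\mid g(w)=w \text{ for all } w\in W\}$$
for its inertia group. Our general reference on surfaces is \cite{BHPV04}.

\section{Preliminaries}\label{sect2}

This section introduces the Enriques surface, and then three involutions and
two rational curves on its K3 cover.

\subsection{An Enriques quotient of a surface of degree $(2,2,2)$}

Let $x,y,z$ be affine coordinates on the three factors of $(\P^1)^3$. For
$(a,b,c)\in\C^3$, let $X\subset(\P^1)^3$ be the divisor of degree $(2,2,2)$
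defined by
\begin{equation}\label{eqF}
F:=y(1+x^2)+zx(1-y^2)+z^2\bigl(a(1+x^2y^2)+b(x^2+y^2)+cxy\bigr).
\end{equation}
The involution
$$\epsilon(x,y,z):=(1/x,\,1/y,\,-z)$$
preserves $X$, because $x^2y^2\,F(1/x,1/y,-z)=F(x,y,z)$.

\begin{lemma}\label{lem21}
For $(a,b,c)$ in a non-empty Zariski open set $U\subset\C^3$, the divisor $X$
is a K3 surface on which $\epsilon$ has no fixed point.
\end{lemma}

\begin{proof}
As forms of degree $(2,2)$, the polynomials $1+x^2y^2$, $x^2+y^2$ and $xy$ have
no common zero on $\P^1\times\P^1$. So the base locus of the linear system
spanned by the divisors $X$ lies in $\{z=0\}$, and a general $X$ is smooth
outside $\{z=0\}$ by Bertini's theorem.

The section of $X$ by $\{z=0\}$ is the reduced union of the four lines $y=0$,
$y=\infty$ and $x=\pm\sqrt{-1}$. Along this curve, $X$ can be singular only at
the four nodes, which are $(\pm\sqrt{-1},0,0)$ and their images under
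$\epsilon$. At $(\pm\sqrt{-1},0,0)$ we have $\partial F/\partial z=x\neq0$.
Hence a general $X$ is smooth. It is then a K3 surface, by adjunction and the
Lefschetz hyperplane theorem.

The fixed points of $\epsilon$ on $(\P^1)^3$ are given by $x,y\in\{\pm1\}$ and
$z\in\{0,\infty\}$. At those with $z=0$ we have $F=\pm2$. Those with $z=\infty$
lie outside $X$ as soon as $2a+2b\pm c\neq0$.
\end{proof}

The complement of $U$ contains only finitely many of the planes
$\{a=\lambda b\}$. We may therefore fix the parameters as follows.

\begin{assumption}\label{ass}
$(a,b,c)\in U$, $b\neq0$, and $\lambda:=a/b$ is an integer $\ge2$.
\end{assumption}

We denote the resulting Enriques surface and its universal covering by
$$S:=X/\langle\epsilon\rangle,\qquad \pi:X\to S.$$

\subsection{Three involutions and two rational curves}

Forgetting $x$ gives a morphism $X\to\P^1\times\P^1$ which is generically of
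degree two. Let $\sigma_x$ be its covering involution: it keeps $y$ and $z$,
and exchanges the two roots of $F$ as a polynomial in $x$. Define $\sigma_y$
and $\sigma_z$ in the same way. These three maps are birational, hence
biregular. They commute with $\epsilon$. For instance,
$\epsilon\sigma_x\epsilon$ is a non-trivial automorphism of $X$ which keeps $y$
and $z$, so it equals $\sigma_x$.

Since
$$F(x,0,z)=z\bigl(x+z(a+bx^2)\bigr),$$
the divisor of zeros of $y$ on $X$ is $L+M$, where $L$ and $M$ are the smooth
rational curves parametrized respectively by
$$\ell(t):=(t,0,0),\qquad m(t):=\Bigl(t,\,0,\,\frac{-t}{a+bt^2}\Bigr)
\qquad(t\in\P^1).$$

\begin{lemma}\label{lem22}
For all $t\in\P^1$:
\begin{enumerate}
\item $\sigma_z$ exchanges $\ell(t)$ and $m(t)$;
\item $\epsilon\sigma_y(\ell(t))=\ell(1/t)$;
\item $\sigma_x(\ell(t))=\ell(1/t)$ and $\sigma_x(m(t))=m(\lambda/t)$.
\end{enumerate}
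\end{lemma}

\begin{proof}
By continuity we may take $t$ general. The two points of $X$ with
$(x,y)=(t,0)$ are $\ell(t)$ and $m(t)$, which gives (1). The two points with
$(x,z)=(t,0)$ are $\ell(t)$ and $(t,\infty,0)=\epsilon(\ell(1/t))$, which
gives (2).

As $\sigma_x$ keeps $y$ and $z$, it preserves $L=\{y=z=0\}$, and hence also
$M$. The formula for the product of the roots of a quadratic equation gives the
identity
$$x\cdot\sigma_x^*x=\frac{y+z^2(a+by^2)}{y+z^2(b+ay^2)}$$
of rational functions on $X$. At a general point of $M$ we have $y=0$ and
$z\neq0$, so the right hand side equals $a/b=\lambda$. Along $L$, the function
$y$ vanishes to order exactly one and $z^2$ to order at least two, so the right
hand side equals $1$ at a general point of $L$. This gives (3).
\end{proof}

\section{Construction and proof of Theorem \ref{thm1}}\label{sect3}

The notation of Section \ref{sect2} and Assumption \ref{ass} remain in force.

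An automorphism of $X$ outside $\Ine(X,L)$ fixes only finitely many points of
the irreducible curve $L$. Since $\Aut(X)$ is countable, all but countably many
points $Q\in L$ satisfy
\begin{equation}\label{eqQ}
\Ine(X,Q)=\Ine(X,L).
\end{equation}
Choose such a point, and let $Y\to S$ be the blow-up at $\pi(Q)$. We prove
Theorem \ref{thm1} in the following form.

\begin{theorem}\label{thm31}
For this surface $Y$, the group $\Aut(Y)$ is discrete and has no finite set of
generators.
\end{theorem}

The first step transfers the problem to the group
$$G:=\{g\in\Ine(X,L)\mid g\epsilon=\epsilon g\}.$$

\begin{proposition}\label{prop31}
$\Aut(Y)\simeq G$. In particular, $\Aut(Y)$ is countable, hence discrete.
\end{proposition}

\begin{proof}
Let $E\subset Y$ be the exceptional curve. As $2K_S\sim0$, we have
$|2K_Y|=\{2E\}$. So every automorphism of $Y$ preserves $E$, and
$\Aut(Y)\simeq\Ine(S,\pi(Q))$. Since $\pi$ is the universal covering, an
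element of $\Ine(S,\pi(Q))$ has a unique lift $g\in\Aut(X)$ fixing $Q$. This
lift normalizes the deck group $\{\id,\epsilon\}$, that is, it commutes with
$\epsilon$. Thus $g\in G$ by \eqref{eqQ}. Conversely, every element of $G$
descends to an element of $\Ine(S,\pi(Q))$.
\end{proof}

We study $G$ through its action on the tangent plane at the point
$$P:=(0,0,0)=\ell(0)=m(0).$$
Since $\partial F/\partial y=1$ at $P$, the functions $(x,z)$ are local
coordinates on $X$ at $P$. In these coordinates, the vectors
$$e_1:=\ell'(0)=(1,0),\qquad e_2:=m'(0)=(1,-1/a)$$
form a basis of $T_{X,P}$, and we write all matrices in this basis. Put
$$h:=(\sigma_z\sigma_x)^2,\qquad f:=\epsilon\sigma_y\sigma_x.$$
Both automorphisms commute with $\epsilon$.

\begin{lemma}\label{lem31}
We have $h(L)=L$, $h(P)=P$ and $f\in G$. Moreover,
$$dh_P=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
df_P=\begin{pmatrix}1&1+\lambda^{-1}\\0&-1\end{pmatrix}.$$
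\end{lemma}

\begin{proof}
By Lemma \ref{lem22} (1) and (3), $\sigma_z\sigma_x$ sends $\ell(t)$ to
$m(1/t)$ and $m(t)$ to $\ell(\lambda/t)$. Hence $h(\ell(t))=\ell(\lambda t)$
and $h(m(t))=m(t/\lambda)$. This proves the claims on $h$.

By Lemma \ref{lem22} (2) and (3), $f(\ell(t))=\ell(t)$. So $f\in G$ and
$df_P(e_1)=e_1$. Next we follow the coordinates $(x,z)$ of the point $m(t)$.
As $\sigma_x$ keeps $z$ and $\sigma_y$ keeps both $x$ and $z$,
Lemma \ref{lem22} (3) gives
$$\Bigl(t,\frac{-t}{a+bt^2}\Bigr)
\ \overset{\sigma_x}{\longmapsto}\
\Bigl(\frac{\lambda}{t},\frac{-t}{a+bt^2}\Bigr)
\ \overset{\epsilon\sigma_y}{\longmapsto}\
\Bigl(\frac{t}{\lambda},\frac{t}{a+bt^2}\Bigr).$$
Differentiating the last expression at $t=0$, we obtain
$$df_P(e_2)=(1/\lambda,\,1/a)=(1+\lambda^{-1})e_1-e_2,$$
as required.
\end{proof}

\begin{proposition}\label{prop32}
The group $G$ has no finite set of generators.
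\end{proposition}

\begin{proof}
Every $g\in G$ fixes $L$ pointwise, so
$$dg_P=\begin{pmatrix}1&\beta(g)\\0&\delta(g)\end{pmatrix}$$
for some $\beta(g),\delta(g)\in\C$. The chain rule gives
\begin{equation}\label{eqchain}
\beta(gg')=\beta(g')+\delta(g')\beta(g).
\end{equation}
Let $\omega$ be a nowhere vanishing holomorphic $2$-form on $X$. Then
$g^*\omega$ is a constant multiple of $\omega$, and evaluation at $P$ shows
that the constant is $\det dg_P=\delta(g)$. Thus $\delta(g)$ is an eigenvalue
of $g^*$ on $H^2(X,\Z)\otimes\C$, and so it is an algebraic integer.

Suppose that $G$ is generated by $g_1,\dots,g_r$. We may assume that this list
is closed under taking inverses. Put
$$A:=\Z[\delta(g_1),\dots,\delta(g_r)],\qquad
B:=A\beta(g_1)+\dots+A\beta(g_r)\subset\C.$$
Since the $\delta(g_i)$ are algebraic integers, $A$ is finitely generated as an
additive group. Hence so are $B$ and its subgroup $B\cap\Q$. In particular, the
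rational numbers in $B$ have bounded denominators. By \eqref{eqchain} and
induction on the length of a word in the $g_i$, we have $\beta(G)\subset B$.

On the other hand, Lemma \ref{lem31} shows that $h^{-n}fh^{n}\in G$ for every
$n\ge0$, and that
$$\beta(h^{-n}fh^{n})=\lambda^{-2n}(1+\lambda^{-1})
=\frac{\lambda+1}{\lambda^{2n+1}}.$$
These fractions are in lowest terms, and their denominators are unbounded
because $\lambda\ge2$. This is a contradiction.
\end{proof}

Propositions \ref{prop31} and \ref{prop32} together prove
Theorem \ref{thm31}, and with it Theorem \ref{thm1}.

\end{document}
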